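# The critical probability of line percolation in four and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balister, Bollobás, Lee and Narayanan determined the order of the critical probability $p_c(n,r,d)$ of line percolation for $d\le3$ and asked for it in higher dimensions. We determine it up to a constant factor for $d=4$ and every $r$, and for every $d\ge5$ and all sufficiently large $r$. In these cases there is no sharp threshold. The critical exponent is a rational number given by an explicit recursion.

## 1. Introduction

Fix $r,d\ge2$. In *line percolation*, a set $A\subseteq[n]^d$ is initially infected, and every axis-parallel line with at least $r$ infected points becomes fully infected. Write $[A]$ for the eventually infected set. We say that $A$ *percolates* if $[A]=[n]^d$. Let $\pi(p)$ be the probability that a $p$-random set percolates, and let $p_c(n,r,d)=\inf\{p:\pi(p)\ge1/2\}$.

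**Previous results.** Balister, Bollobás, Lee and Narayanan [2] found $p_c(n,r,2)$ asymptotically. Their main theorem is
$$p_c(n,r,3)=\Theta\big(n^{-1-1/(r-\gamma)}\big),\qquad \gamma=\frac{r+s^2+s}{2s+2},\quad s=\big\lfloor\sqrt{r+1/4}-1/2\big\rfloor .$$
They posed higher dimensions as their chief open problem, and suspected that $d=4$ would already need different methods. They also asked for a proof that there is no sharp threshold in higher dimensions.

Gravner, Sivakoff and Slivken [5] extended the two-dimensional theory to general growth rules. The related model of bootstrap percolation on the Hamming torus is studied in [4, 6]. To my knowledge, the critical exponent of line percolation was not known for any $d\ge4$ and $r\ge2$.

**New results.** Given $\theta\ge1$, define a function $I$ on finite integer vectors, and put $K=(I-1)^+$. For the empty vector set $I(\varnothing)=\theta$. Set $I(\mathbf a)=0$ if some entry of $\mathbf a$ is at most $0$. Otherwise set
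$$I(\mathbf a)=\min_i\{K(\mathbf a_{-i})+I(\mathbf a-e_i)\},\tag{1}$$
where $\mathbf a_{-i}$ is $\mathbf a$ with entry $i$ deleted. In arguments of $I$ and $K$, the symbol $r^k$ means the vector $(r,\dots,r)$ of length $k$. Let $\theta_{r,d}$ be the unique solution of
$$I(r^{d-1})=1 .$$

**Theorem 1.**

(a) For all $r,d\ge2$, we have $p_c(n,r,d)=O(n^{-\theta_{r,d}})$.

(b) There are constants $r_0(d)$ such that the following holds. If $d=4$ and $r\ge2$, or if $d\ge5$ and $r\ge r_0(d)$, then
$$p_c(n,r,d)=\Theta(n^{-\theta_{r,d}}),$$
and there is no sharp threshold.

(c) Let $\rho_1=\sqrt r$ and $\rho_k=\sqrt{\rho_{k-1}/(k+1)}$. For fixed $d\ge3$, as $r\to\infty$,
$$\frac1{\theta_{r,d}-1}=r-\rho_1-\rho_2-\dots-\rho_{d-2}+O(1).$$

For example, $\theta_{r,4}=\frac94,\frac{12}7,\frac32,\frac{15}{11},\frac97$ for $r=2,\dots,6$. Whether (a) is sharp for $d\ge5$ and $r<r_0(d)$ remains open.

The lower bound comes from a deterministic statement. The *labels* of a point $x$ are the pairs $(i,x_i)$. Let $V(B)$ be the set of labels of the points of $B$, and put
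$$\omega(B)=\theta_{r,d}|B|-|V(B)|.$$
This is a higher-dimensional form of the energy–entropy functional of [5].

**Theorem 2.** For $(r,d)$ as in Theorem 1(b), there is $M=M(r,d)$ such that, for large $n$, every percolating set contains a set $B$ with $1\le|B|\le M$ and $\omega(B)\ge0$.

We prove this by accelerating the process so that whole subspaces are filled at once, and then counting points and labels in a witness for the first filled hyperplane. The use of witnesses is in the spirit of [3], and their size is controlled by the argument of Aizenman and Lebowitz [1]. The upper bound iterates the planar constructions of [2, 4].

## 2. The recursion and the upper bound

By induction, $I$ is symmetric and nondecreasing in each entry. As a function of $\theta$, it is continuous, piecewise linear with integer coefficients, and strictly increasing once positive. Also $I(r^{d-1})$ vanishes at $\theta=1$ and is unbounded. Hence $\theta_{r,d}>1$ exists and is unique and rational. From now on $\theta=\theta_{r,d}$.

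By (1),
$$0\le I(\mathbf a)-I(\mathbf a-e_i)\le K(\mathbf a_{-i}).\tag{2}$$
Iterating in one coordinate gives
$$I(\mathbf a)>0\ \Longrightarrow\ K(\mathbf a_{-i})>0\text{ for all }i.\tag{3}$$

**Lemma 3.** Let $\mathbf a$ have $k$ positive entries. The right-hand inequality in (2) is an equality if either

(a) $a_i$ is a largest entry, or

(b) for some integer $t\ge1$, all entries of $\mathbf a-e_i$ are at least $t$, and $I(t^l)\ge1$ for $0\le l<k$.

*Proof.* We induct on the sum of the entries. In both parts, write $\mathbf a=(u,w,\mathbf z)$, where $u$ is a largest entry and $w<u$.

(a) It suffices to show that decreasing $u$ in (1) is at least as good as decreasing $w$. By induction, decreasing $w$ gives the value $K(u,\mathbf z)+K(w-1,\mathbf z)+I(u-1,w-1,\mathbf z)$. Decreasing $u$ gives at most $K(w,\mathbf z)+K(u-1,\mathbf z)+I(u-1,w-1,\mathbf z)$. So we need
$$K(w,\mathbf z)-K(w-1,\mathbf z)\le K(u,\mathbf z)-K(u-1,\mathbf z).$$
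This is clear if $K(w,\mathbf z)=0$. Otherwise $I(u-1,\mathbf z)>1$, so the right side equals $K(\mathbf z)$ by induction. The left side is at most $K(\mathbf z)$ by (2).

(b) By (a) we may assume that $a_i$ is the entry $w$. We have $K=I-1$ on all the shorter vectors involved. Applying (a) to $\mathbf a$ and $\mathbf a-e_i$, and then induction, gives
$$I(\mathbf a)-I(\mathbf a-e_i)=K(w,\mathbf z)-K(w-1,\mathbf z)+K(u-1,\mathbf z)=K(\mathbf z)+K(u-1,\mathbf z)=K(u,\mathbf z).\qquad\square$$

**Lemma 4.** Fix $c>0$ and a vector $\mathbf a$ of $k$ nonnegative integers. Consider a $k$-dimensional box with all sides at least $cn$, in which lines in direction $i$ have threshold $a_i$. A random set of density at least $cn^{-\theta}$ percolates with probability $\Omega(n^{-I(\mathbf a)})$.

*Proof.* This is trivial if $k=0$ or some $a_i=0$. Otherwise take $i$ attaining the minimum in (1), and halve the box in direction $i$. By induction, with probability $\Omega(\min\{1,n^{1-I(\mathbf a_{-i})}\})=\Omega(n^{-K(\mathbf a_{-i})})$, one of the $\Omega(n)$ layers of the first half percolates on its own. This layer supplies a point to every line in direction $i$. Independently, the second half percolates with thresholds $\mathbf a-e_i$ with probability $\Omega(n^{-I(\mathbf a-e_i)})$. If both events occur, the second half becomes infected, and then so does the box. $\square$

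**Proof of Theorem 1(a), and of (b) assuming Theorem 2.** By (3), $I(r^d)=0$. So Lemma 4 gives $\liminf_n\pi(cn^{-\theta})>0$ for every $c>0$. Taking the union of a bounded number of independent samples proves (a).

There are $O(n^v)$ sets $B$ with $|B|\le M$ and $|V(B)|=v$. Hence Theorem 2 and a union bound give $\pi(cn^{-\theta})=O(c)$, uniformly for $c\le1$. This proves the lower bound. The two estimates also show that $\pi(p)\to0$ if and only if $p=o(n^{-\theta})$, so there is no sharp threshold. $\square$

## 3. An accelerated process

A *flat* $F$ is a subset of $[n]^d$ obtained by fixing some coordinates. Let $V(F)$ be the set of labels that are fixed. Thus $E\supseteq F$ if and only if $V(E)\subseteq V(F)$. Lines, planes and hyperplanes are flats of dimension $1$, $2$ and $d-1$. A *facet* of $F$ of *type* $i$ is obtained by also fixing coordinate $i$.

For a nonnegative vector $\mathbf b$ of length $k$, write $I[\mathbf b]=I(r^k-\mathbf b)$, $K[\mathbf b]=K(r^k-\mathbf b)$ and $|\mathbf b|=\sum b_i$.

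Let $A$ percolate. Any $\lceil(d-1)/(\theta-1)\rceil$ points on one line form a set with $\omega\ge0$. We may therefore assume that no line contains this many points of $A$.

We build a list of flats, starting with the points of $A$. A flat is *covered* if it is contained in a listed flat. For an uncovered flat $F$ with $1\le\dim F\le d-1$, let $\mathbf c(F)$ count its covered facets by type. Call $F$ *ripe* if $I[\mathbf c(F)]=0$, and *unripe* otherwise.

> Repeatedly append a ripe flat of the largest possible dimension. Among these, prefer one containing the most recently listed line. Stop when a hyperplane is appended.

An unripe flat has fewer than $r$ covered facets of each type. If we ran out of ripe flats before listing a hyperplane, the covered points would include $[A]=[n]^d$. By induction on dimension, every hyperplane would then be covered, a contradiction. So a hyperplane is eventually appended.

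We use the following property repeatedly.

**(P)** Just before $F$ is appended, every uncovered flat $P$ with $\dim F<\dim P\le d-1$ is unripe. This includes all such $P$ containing $F$.

When $F$ is appended, consider each facet $G$ of $F$ that was already covered.

* If $G$ is strictly contained in an earlier listed flat, choose one such flat and call it the *helper* of $F$ at $G$.
* Otherwise $G$ is itself listed, and we call it a *child* of $F$.

Each flat is a child of at most one flat. The helper at $G$ meets $F$ exactly in $G$, and has dimension at least $\dim F$. Every child or helper of $F$ has exactly one label outside $V(F)$.

The number of children and helpers is bounded in terms of $r$ and $d$. A helper $E$ is a covered facet of the flat with labels $V(E)\cap V(F)$. There are at most $2^d$ such flats, and they are unripe by (P). If $\dim F\ge2$, then $F$ was unripe just before its last child was appended, which bounds the number of children. For lines, the bound follows from our assumption on $A$.

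The *witness* $\mathcal W(F)$ is the smallest family containing $F$ and all children and helpers of its members. Its earliest member is a point of $A$, since $I(r^k)>0$ for $k\le d-1$ by (3).

**Proposition 5.** Suppose that $d=4$ and $r\ge3$, or that $d\ge3$ and $r$ is sufficiently large. There are $\eta,C_0>0$, depending only on $r,d$, with the following property. Let $F^*$ be an appended flat, let $\mathcal W=\mathcal W(F^*)$, and let $B$ be the set of zero-dimensional members of $\mathcal W$. If $F^*$ is a hyperplane, then $\omega(B)\ge0$. Otherwise $\omega(B)\ge\eta|\mathcal W|-C_0$.

To deduce Theorem 2 in these cases, take the first appended $F^*$ that is a hyperplane or has $|\mathcal W(F^*)|>C_0/\eta$. Then $\omega(B)\ge0$. Also $|\mathcal W|$ is bounded, since $\mathcal W$ consists of $F^*$ and boundedly many earlier witnesses. The remaining case $(r,d)=(2,4)$ is treated in Section 5.4.

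In proving Proposition 5, we discard the part of the list after $F^*$.

## 4. Every dimension, large $r$

In this section $d\ge3$ is fixed and $r\to\infty$. Implied constants depend only on $d$.

### 4.1 Scales

Put $J_k=I(r^k)-1$. Then $J_0=\theta-1$ and $J_{d-1}=0$. By (3) and (1), $0<J_k\le J_{k+1}+1\le d$ for $k\le d-2$. By (2), for $\mathbf b$ of length $k$ with $1\le k\le d-1$,
$$I[\mathbf b]-1\ge J_k-|\mathbf b|J_{k-1}.\tag{4}$$

**Lemma 6.** For $0\le k\le d-2$, we have $J_k=\Theta(r^{-2^{-k}})$, and an unripe $(k+1)$-flat has $O(1/J_k)$ covered facets. For $1\le k\le d-2$,
$$1+J_{k+1}=\frac{k+1}{2k}\,\frac{J_k^2}{J_{k-1}}\,(1+O(J_k)).\tag{5}$$

*Proof.* The case $k=0$ follows from $0<J_1=rJ_0-1\le d$. Let $k\ge1$, assume the smaller cases, and put $\delta=\sqrt{J_{k-1}}$.

By Lemma 3(a), we may evaluate $I(r^{k+1})$ by decreasing its entries cyclically. This gives
$$1+J_{k+1}=\sum_{m\ge0}K[\mathbf b_m],\tag{6}$$
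where $\mathbf b_m$ has length $k$ and $|\mathbf b_m|=m-\lfloor m/(k+1)\rfloor$. By (4), the sum is at least $J_k^2/(2J_{k-1})$. Hence $J_k=O(\delta)$, and $T:=\lceil2J_k/J_{k-1}\rceil=O(1/\delta)=o(r)$.

For $1\le l<k$, (4) and induction give
$$I((r-T)^l)-1\ge J_l-lTJ_{l-1}=J_l(1-O(\delta)).$$
So Lemma 3(b) applies with $t=r-T$. For $\mathbf b$ of length $k$ with $|\mathbf b|\le T$, it yields
$$I[\mathbf b]-1=J_k-|\mathbf b|J_{k-1}(1+O(\delta)).$$
By monotonicity, $K[\mathbf b]=0$ whenever $|\mathbf b|\ge T$. By (3), an unripe $(k+1)$-flat therefore has fewer than $2T$ covered facets. Summing in (6) gives
$$1+J_{k+1}=\frac{k+1}{2k}\,\frac{J_k^2}{J_{k-1}}(1+O(\delta))+O(J_k).$$
The left side is at least $1$, so $J_k=\Theta(\delta)$. All the assertions follow. $\square$

**Proof of Theorem 1(c).** Put $u_0=1/r$ and $u_k=\sqrt{2ku_{k-1}/(k+1)}$. We have $J_0=u_0(1+J_1)$ and $J_{k+1}^2=O(u_k)$. So (5) gives, by induction on $k$,
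$$J_k=u_k\big(1+\tfrac12J_{k+1}+O(u_k)\big)\qquad(1\le k\le d-2).$$
Also $ru_1\cdots u_{k-1}u_k^2=2^k/(k+1)$. Substituting repeatedly, and using $J_{d-1}=0$, we obtain
$$r-\frac1{J_0}=rJ_1+O(1)=\sum_{k=1}^{d-2}2^{1-k}ru_1\cdots u_k+O(1).$$
The $k$th term is $2/((k+1)u_k)=\rho_k$. $\square$

By Lemma 6 and the counting in Section 3, a flat has $O(1/J_l)$ children and helpers of dimension $l$, for $1\le l\le d-2$. Also $J_{l-1}=\Theta(J_l^2)=o(J_l)$ in this range.

### 4.2 The basic inequality

Enumerate $\mathcal W$, starting with $F^*$, so that every other member follows a flat of which it is a child or helper. Order the labels by first appearance, ordering those of $F^*$ arbitrarily. Let $x_F$ be the last label of $F$, and let $\hat F$ be the flat with labels $V(F)\setminus\{x_F\}$.

Call $F\in\mathcal W$ *fresh* if it introduces a label in the enumeration, and *stale* otherwise. Distinct fresh flats have distinct last labels. If there are $q$ stale flats, then
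$$|V(B)|\le|\mathcal W|-q+|V(F^*)|-1.\tag{7}$$

A helper $E$ of $F$ is *regular* if $x_F\notin V(E)$, and *irregular* otherwise. Let $\mathbf b(F)$ count by type the facets of $F$ with regular helpers, and put
$$\phi(F)=I[\mathbf b(F)]-1.$$
Points have $\phi=J_0$. A hyperplane has no helpers, so it has $\phi=0$. A regular helper at the facet of $F$ with extra label $y$ also contains the facet of $\hat F$ with extra label $y$. Hence (P) and (3), applied to $\hat F$, show that $\phi(F)>0$ for all other $F$.

Call $G$ *attached* to $F\in\mathcal W$ if $G$ is a fresh child of $F$ and $\hat G=F$. This relation makes $\mathcal W$ a forest, whose *roots* are the unattached flats. Let $e(F)$ be the total number of irregular helpers and unattached children of $F$. We claim that, if $\dim F=k\ge1$, then
$$\phi(F)+1\le e(F)J_{k-1}+\sum_{G\text{ attached to }F}\phi(G).\tag{8}$$

Start with the facets counted by $\mathbf b(F)$. Add those with irregular helpers one at a time, and then add the children in list order. The value of $I[\cdot]$ falls from $\phi(F)+1$ to $0$. By (2), each step lowers it by at most $J_{k-1}$.

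Consider the step adding an attached child $G$. Each regular helper of $G$ covers the corresponding facet of $F=\hat G$. Either $F$ has a helper at that facet, or the facet is a child of $F$ listed before $G$. In both cases it has already been added. So by (2) this step lowers the value by at most $K[\mathbf b(G)]=\phi(G)$. This proves (8).

Define
$$\Phi=\sum_{R\text{ root}}\phi(R),\qquad \Sigma=\sum_{R\text{ root}}J_{\dim R},\qquad \mathrm{Err}=\sum_{F\in\mathcal W,\ \dim F\ge1}e(F)J_{\dim F-1}.$$
Summing (8) gives $\theta|B|-|\mathcal W|\ge\Phi-\mathrm{Err}$. With (7), this yields
$$\omega(B)\ge q+\Phi-\mathrm{Err}-(|V(F^*)|-1).\tag{9}$$

### 4.3 Bounding the error

**Lemma 7.** $\mathrm{Err}\le o(1)\cdot(q+\Sigma)$.

*Proof.* If $G$ is a fresh but unattached child of $F$, then $x_G=x_F$. So $F$ is stale and determines $G$. There are thus at most $2q$ unattached children, and each contributes $o(1)$.

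The helpers of a stale $k$-flat contribute $O(J_{k-1}/J_k)=o(1)$ in total.

It remains to count irregular helpers $E$ of fresh flats $F$. Since $x_F\in V(E)$, a given $E$ occurs for at most $d$ such flats. It therefore contributes $O(J_{\dim E-1})$.

If $F^*$ is a hyperplane and $E$ lies in its tree, then $E$ contributes nothing. Indeed, each label of $E$ is the last label of $E$ or of an ancestor of $E$. These flats are fresh and contain $E$, so $E$ is not a helper of any of them.

Now take a tree whose root has dimension $k$, with $1\le k\le d-2$. For $1\le l\le k$, the number of its $l$-flats is
$$O\Big(\prod_{i=l}^{k-1}\frac1{J_i}\Big)=O\Big(\prod_{i=l}^{k-1}\frac{J_i}{J_{i-1}}\Big)=O\Big(\frac{J_{k-1}}{J_{l-1}}\Big).$$
So the whole tree contributes $O(J_{k-1})=o(J_k)$. Points are never helpers, so this completes the count. $\square$

**Lemma 8.** $\Sigma=O(q+\Phi)$.

*Proof.* Stale roots contribute at most $q$, points contribute at most $\Phi$, and a hyperplane contributes $0$. Divide the other roots into groups $\mathcal R_P=\{R:\hat R=P\}$. If $\dim P=k+1$, then $|\mathcal R_P|=O(1/J_k)$ by (P) and Lemma 6. So each group contributes $O(1)$.

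Call a nonempty group *bad* if $P$ has a stale facet or $P\in\mathcal W$. There are at most $dq$ groups of the first kind. For the second kind, take $R\in\mathcal R_P$. It was listed before $P$ but is not its child, so $P$ has a helper $E\supsetneq R$. Then $x_R\in V(E)\subset V(R)$, so $x_E=x_R$. Hence $E$ is stale and determines $R$ and $P$. The bad groups therefore contribute $O(q)$.

Consider any other group, consisting of $k$-flats. All facets of $P$ in $\mathcal W$ are fresh. At most one has its last label in $V(P)$, and the rest belong to $\mathcal R_P$. Every regular $k$-dimensional helper of $R\in\mathcal R_P$ is an earlier listed facet of $P$. Thus the $i$th member $R$ of the group, in list order, has at most $i$ such helpers.

It also has $O(1/J_{k+1})=o(J_k/J_{k-1})$ helpers of higher dimension, and none if $k=d-2$. By (4),
$$\phi(R)\ge(1-o(1))J_k-iJ_{k-1}.$$
This is at least $J_k/2$ for $i\le J_k/(4J_{k-1})$. Since $|\mathcal R_P|=O(J_k/J_{k-1})$, these members form at least a constant proportion of the group. Hence $|\mathcal R_P|J_k=O\big(\sum_{R\in\mathcal R_P}\phi(R)\big)$. $\square$

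For large $r$, the two lemmas give $q+\Phi-\mathrm{Err}\ge c\Sigma$ for some $c=c(d)>0$. If $F^*$ is a hyperplane, then $|V(F^*)|=1$, and (9) gives $\omega(B)\ge0$. Otherwise every root contributes at least $J_0$ to $\Sigma$, and every tree has size bounded in terms of $r,d$. So (9) gives $\omega(B)\ge\eta|\mathcal W|-d$. This proves Proposition 5 for large $r$.

## 5. Four dimensions, every $r$

Let $d=4$. Until Section 5.4, assume $r\ge3$.

### 5.1 Parameters

Put
$$\beta=\frac1{\theta-1},\quad \gamma=r-\beta,\quad s=\lceil\gamma\rceil-1,\quad \lambda=\beta(I(r,r)-1),\quad g(h,v)=\gamma(h+v)-hv.$$
Since $I(r^3)=1$, we have $\gamma>0$ and $0<\lambda\le\beta$. Also $\beta K[h]=(\gamma-h)^+$. By (1) and (3), an uncovered plane is therefore ripe exactly when it has $s+1$ parallel covered lines.

Lemma 3(b) with $t=r-s$ gives
$$\beta I[h,v]=\beta+\lambda-g(h,v)\qquad(0\le h,v\le s).\tag{10}$$
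The function $g$ is strictly increasing on $\{0,\dots,s\}^2$. Since $\beta I[s,s]=\gamma-s$, we also have
$$g(s,s)<\beta+\lambda=g(s+1,s)\le g(s+1,v)\qquad(0\le v\le s).\tag{11}$$

For small $r$ the parameters are as follows.

| $r$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| $\beta$ | 7/5 | 2 | 11/4 | 7/2 | 17/4 | 5 | 93/16 | 53/8 | 119/16 |
| $s$ | 1 | 1 | 2 | 2 | 2 | 2 | 3 | 3 | 3 |
| $\lambda$ | 7/5 | 2 | 5/2 | 3 | 7/2 | 4 | 9/2 | 5 | 11/2 |

To verify a column, compute $\lambda$ from (11). One finds $K[1,1]=K[2,0]=0$, and hence $\beta I(r^3)=\lambda+(\lambda-\gamma)^+=\beta$, as required. For $r\le4$, also $K[1,0]=0$.

We need four facts.

* **(F1)** $s<\lambda\le\beta$ and $\beta\ge s+\frac13$.
* **(F2)** If $r\ge12$, then $\beta\ge2\gamma$.
* **(F3)** If $5\le r\le11$, an unripe hyperplane contains at most one listed plane. Also $s\ge2$ and $\beta\ge\max\{\gamma,\,2s^2/(2s-1)\}$.
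* **(F4)** If $r\le4$, an unripe hyperplane contains no listed plane.

For $r\le11$ these follow from the table and (3). For $r\ge12$, use $\gamma^2\le g(s+1,s)\le2\beta$. If $\beta<8$, this would give $r<12$. So $\beta\ge8$, and $\gamma\le\beta/2$. Finally $\lambda>\gamma$, since otherwise $K[1,0]=0$ and $\beta=\beta I(r^3)=\lambda\le\gamma$.

Below, $\varepsilon>0$ is sufficiently small in terms of $r$. For a set $X$ of lines in a plane, with $h$ and $v$ lines in the two directions, write $g(X)=g(h,v)$ and $K[X]=K[h,v]$. A *crossing* is a pair of perpendicular lines in the plane. Thus $g(X)$ is $\gamma|X|$ minus the number of crossings in $X$, and $g$ is subadditive on disjoint unions.

### 5.2 Charging

Let $\mathcal L$ and $\mathcal P$ be the sets of lines and planes in $\mathcal W$, and let $U$ be the set of their labels. Let $N$ be the number of pairs $(L,E)$ with $L\in\mathcal L$ and $E$ a helper of $L$.

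Every point of $B$ is a child of a line in $\mathcal L$, so $|V(B)|\le|B|+|U|$. Every such line has at least $r$ children and helpers in total. Therefore
$$\beta\omega(B)\ge|B|-\beta|U|\ge r|\mathcal L|-N-\beta|U|.\tag{12}$$

**Ordering the labels.** Let $L^*$ be the last listed line, and $Q^*$ the last listed plane, if there is one.

* If $F^*$ is a hyperplane, then $Q^*$ immediately precedes it and is its child. Put the label of $F^*$ first and call it *exceptional*. Put the other label of $Q^*$ second. If $L^*\in\mathcal L$ and $L^*\subset Q^*$, put the remaining label of $L^*$ third.
* Otherwise $F^*\in\{L^*,Q^*\}$. Put first the at most five labels of $L^*$ and $Q^*$ that lie in $U$, and call them *exceptional*.

Order the remaining labels by first appearance in an enumeration as in Section 4.2, with the points omitted. Then every non-exceptional label is the last label of a member of $\mathcal L\cup\mathcal P$. Define $x_F$ and $\hat F$ as before, using this order.

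**Lines in a plane.** Let $P$ be a plane that belongs to $\mathcal P$ or contains a line of $\mathcal L$. If $E\in\mathcal P$ meets $P$ in a line, call this line the *trace* of $E$ on $P$. In that case $E$ and $P$ share exactly one label. Define a set $C_P$ of lines as follows.

* If $P\notin\mathcal P$, let $L$ be the last listed member of $\mathcal L$ in $P$. Let $C_P$ consist of the members of $\mathcal L$ in $P$ and the traces of members of $\mathcal P$ listed before $L$. By (P), $C_P\setminus\{L\}$ has at most $s$ lines in each direction.
* If $P\in\mathcal P$, let $C_P$ consist of the lines of $P$ that were covered when $P$ first became ripe. These lines are covered one at a time, so there are $s+1$ in one direction and at most $s$ in the other. Each is a child of $P$ or the trace of a helper of $P$. No line is appended while $P$ is ripe. Hence $C_P$ contains all members of $\mathcal L$ in $P$, and the trace of every member of $\mathcal P$ listed before one of them.

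Partition $C_P$ into
$$S_P=\{L\in\mathcal L:\hat L=P\},\qquad Z_P=(C_P\cap\mathcal L)\setminus S_P,\qquad T_P=C_P\setminus\mathcal L.$$
Each $L\in\mathcal L$ lies in one set $S_P$ and in two sets $Z_P$. For the latter two planes, $x_P=x_L$.

For each line of $T_P$, choose a plane as above whose trace it is. For $x\in V(P)$, let $T_P^x$ consist of the lines whose chosen plane has label $x$. The hyperplane with label $x$ was unripe just before $L$, respectively $P$, was appended. So (3) and (10) give
$$\mu(P,x):=\lambda-g(T_P^x)=\beta K[T_P^x]\ge\varepsilon.$$

Call $P$ *heavy* if $P\in\mathcal P$ or if $Z_P\cup T_P$ contains $s+1$ parallel lines. Otherwise call it *light*. Let $\mu_x$ be the sum of $\mu(P,x)$ over heavy planes with label $x$. Let $f_x$ and $\ell_x$ count the heavy planes with first label $x$ and last label $x$, respectively. Then
$$\mu_x\ge\lambda+\varepsilon(f_x+\ell_x-1)\qquad\text{if }f_x+\ell_x\ge1.\tag{13}$$
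Indeed, the earliest listed $P\in\mathcal P$ with label $x$ has $T_P^x=\varnothing$. If there is no such plane, all the sets $T_P^x$ are empty.

If $F^*$ is a hyperplane with label $w$, add its children in list order and apply (2). The step adding $P$ lowers $I[\cdot]$ by at most $K[T_P^w]$. Hence
$$\mu_w\ge\beta I(r^3)=\beta.\tag{14}$$

**Charges.** Each of the $N$ pairs $(L,E)$ distributes a total charge of $1$.

* If $E$ is a line, charge $1$ to the plane containing $L$ and $E$.
* If $E$ is a plane, it shares exactly one label $y$ with $L$. It has a trace crossing $L$ on each of the two planes through $L$ with label $y$. If $y\ne x_L$, then $\hat L$ is one of these planes, and we charge $1$ to it. If $y=x_L$, charge $1/2$ to each.

Place a charge to $P$ on the crossing $\{L,E\cap P\}$ of $C_P$. Each crossing receives at most one charge: $L$ must be the later covered of its two lines, and $L$ has at most one helper at their common point. Crossings within $T_P$ receive nothing.

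Let $G_P$ be $\gamma|S_P|$ minus the total charge to $P$. Then
$$r|\mathcal L|-N=\beta|\mathcal L|+\sum_PG_P.$$

For heavy $P$, put $\chi_P=\gamma|Z_P|$. By (11) and subadditivity,
$$G_P\ge g(C_P)-g(T_P)-\chi_P\ge\beta-\lambda+\sum_{x\in V(P)}\mu(P,x)-\chi_P.$$

For light $P$, let $\chi_P$ be the charge on crossings within $Z_P\cup T_P$. By (11) and the monotonicity of $g$,
$$G_P\ge g(C_P)-g(Z_P\cup T_P)-\chi_P\ge\varepsilon\mathbf 1_{S_P\ne\varnothing}-\chi_P.$$
A crossing between $Z_P$ and $T_P$ receives at most $1/2$, and only from a helper plane with label $x_P$. Splitting the charge on each crossing within $Z_P$ equally between its two lines therefore gives
$$\chi_P\le\tfrac s2|Z_P|\qquad(P\text{ light}).\tag{15}$$

Let $m_x$ count the lines of $\mathcal L$ with last label $x$, and let $\chi_x=\sum_{P:x_P=x}\chi_P$. Substituting in (12), we obtain
$$\beta\omega(B)\ge\sum_{x\in U}\Delta_x+\varepsilon\,\#\{P\text{ light}:S_P\ne\varnothing\},\tag{16}$$
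where
$$\Delta_x=\mu_x+(\beta-\lambda)\ell_x+\beta(m_x-1)-\chi_x.$$

### 5.3 The inequality at one label

**Lemma 9.** If $x$ is not exceptional, then $\Delta_x\ge\varepsilon f_x$.

*Proof.* Write $m=m_x$. By the choice of order, $m+\ell_x\ge1$.

*Case 1: $\ell_x=f_x=0$.* No member of $\mathcal P$ has label $x$. So $\chi_x$ is the number of edges in the graph of helper relations among the $m$ lines with last label $x$. This graph is triangle-free: three pairwise crossing axis-parallel lines are concurrent, and the last of them has only one helper at the common point. For $m\ge2$, Mantel's theorem and (15) give
$$\chi_x\le\min\{m^2/4,\,sm\}\le\frac{4s^2}{4s-1}(m-1)\le\beta(m-1),$$
using (F1). For $m=1$ we have $\chi_x=0$. So $\Delta_x\ge0$.

*Case 2: $\ell_x=0<f_x$.* Here $m\ge1$ and $\chi_x\le sm$. By (13) and (F1),
$$\Delta_x\ge\lambda-s+\varepsilon(f_x-1)\ge\varepsilon f_x.$$

*Case 3: $\ell_x\ge1$.* By (13), it suffices to prove $\chi_x\le\beta m$. We always have $\chi_x\le2\gamma m$. So by (F2) we may assume $m\ge1$ and $r\le11$.

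Now $x$ is not a label of $Q^*$, because each label of $Q^*$ in $U$ is exceptional or among the first two. By (P) and (F3), at most one listed plane has label $x$. If $r\le4$ there is none, by (F4).

*Case 3a: every heavy plane with label $x$ is listed.* Then there is exactly one such plane $Q$, it has $x_Q=x$, and $r\ge5$. For light $P$ with $x_P=x$, let $Z'_P$ consist of the lines of $Z_P$ not contained in $Q$. We claim that $\chi_P\le\frac\beta2|Z'_P|$.

If $Z'_P=Z_P$, this follows from (15). Otherwise $P\cap Q\in Z_P$. As $Q$ is the only possible helper plane with label $x$, no crossing between $Z_P$ and $T_P$ is charged. Let $Z_P$ have $h,v\le s$ lines in the two directions. By (F3),
$$\chi_P\le hv\le\frac{s^2}{2s-1}(h+v-1)\le\frac\beta2|Z'_P|.$$
This proves the claim. Summing it gives $\chi_x\le\gamma|Z_Q|+\beta(m-|Z_Q|)\le\beta m$.

*Case 3b: some heavy plane $P$ with label $x$ is not listed.* The last listed member $L$ of $\mathcal L$ in $P$ must be one of the $s+1$ parallel lines in $Z_P\cup T_P$. The plane $P$ stays ripe after $L$ is appended, so $L=L^*$.

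Since $x\in V(L^*)$ is not exceptional, $F^*$ is a hyperplane. The plane $Q^*$ was chosen while $P\supset L^*$ was ripe, so the tie-breaking rule gives $L^*\subset Q^*$. Thus $x$ is the third label, $m=1$, and $Z_P=\{L^*\}$.

Consequently $T_P$ contains $s$ lines parallel to $L^*$, all traces of planes listed before $L^*$. For $r\le4$ this contradicts (F4). For $r\ge5$, (F3) says that $s\ge2$ and that each label of $P$ accounts for at most one trace. So one of these lines is the trace of the unique listed plane $E$ with label $x$.

Let $P'$ be the other plane with $L^*\in Z_{P'}$. The plane $E$ is parallel to $P'$. It does not contain $L^*$, because it was listed earlier, so $E\cap P'=\varnothing$. In particular $P'$ is not listed. If $P'$ were heavy, the argument just given would produce a trace of $E$ on $P'$. Hence $P'$ is light, and $\chi_{P'}=0$. Therefore $\chi_x=\gamma\le\beta$. $\square$

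If $F^*$ is a hyperplane, its label $w$ is the only exceptional label, and $\Delta_w=\mu_w-\beta\ge0$ by (14). So (16) gives $\omega(B)\ge0$.

Otherwise there are at most five exceptional labels, and they come first. For each of them $m_x$ is bounded, so $\Delta_x\ge\varepsilon f_x-O_r(1)$. By (16) and Lemma 9,
$$\beta\omega(B)\ge\varepsilon\,\#\{P:P\text{ is heavy or }S_P\ne\varnothing\}-O_r(1).$$
Every member of $\mathcal P$ is heavy, the sets $S_P$ partition $\mathcal L$ into parts of size at most $2s+1$, and $|B|=O_r(|\mathcal L|)$. So the number of planes counted is $\Omega_r(|\mathcal W|)$. This completes the proof of Proposition 5.

### 5.4 The case $r=2$

At $\theta=9/4$, (1) gives $I(2,2)=2$, $I(2,1)=1/2$ and $I(2,2,2)=1$. So $\theta_{2,4}=9/4$. Assume $n\ge5$.

If $|X|\le3$, then $[X]$ contains no plane, by the polynomial argument of [2]. Given a plane, choose a nonzero polynomial in its two free variables, of degree at most one in each, that vanishes on $X$. It vanishes on $[X]$ but not on the whole plane.

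It follows that each point of $[X]$ has at most one label outside $V(X)$. Otherwise, permuting unused coordinate values would give a $2\times2$ subgrid in $[X]$, and hence a plane. So a line meeting $[X]$ has at least two labels in $V(X)$, and it has three if $|X|=1$.

Partition a percolating set $A$ into singletons. Repeatedly merge two parts whose closures meet a common line, until some part has at least four points. This must happen. Otherwise we end with every line meeting at most one closure, so the union of the closures is closed and equals $[n]^4$. Since the grid is connected by lines, a single closure would then be the whole grid, which is impossible.

Every part $X$ created by merging satisfies $|V(X)|\le2|X|+1$. Indeed, suppose $X$ and $Y$ merge along $L$. By induction and the observation above, $|V(X)\setminus V(L)|\le2|X|-1$, also when $X$ is a singleton. The same holds for $Y$. Adding the three labels of $L$ gives $|V(X\cup Y)|\le2|X\cup Y|+1$.

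The last part $B$ created has $4\le|B|\le6$, and
$$|V(B)|\le2|B|+1\le\tfrac94|B|.$$
This completes the proofs of Theorems 2 and 1. $\square$
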